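\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tR}{\widetilde{R}}

\begin{document}

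\title{Model structures on operad algebras beyond transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every colored operad of modules over a commutative ring, we determine when its dg algebras carry a model structure with the quasi-isomorphisms as weak equivalences, with no condition on the fibrations. We also determine when their homotopy theory is presented by any model category at all. This happens exactly when the Quillen homology of free algebras is additive, and otherwise the homotopy category does not even have binary coproducts. The second case occurs for dg Lie, Poisson and pre-Lie algebras over every ring that is not a $\QQ$-algebra, and for commutative monoids in complexes of abelian groups. For a polynomial monad, a model structure exists only if the transferred one does, so dg operads carry none in positive characteristic. In the other direction, we obtain a model structure on the Grothendieck construction of commutative monoids and their modules over any field.
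\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Model structures on algebras over an operad are almost always produced by transfer, so that the fibrations and the weak equivalences are those of the underlying objects. Much is known about when this succeeds \cite{Hinich,PS,White}. Batanin and Berger \cite{BB} proved that it does for tame polynomial monads. Batanin, De Leger and White \cite{BDW,BDW2} introduced quasi-tameness in order to treat the Grothendieck construction, whose objects are pairs consisting of an operad and an algebra over it, and they conjectured that a failure of quasi-tameness obstructs transfer. Chain complexes in positive characteristic are the test case. There, transfer fails for symmetric operads with constants \cite{BWEM}, for their Grothendieck construction \cite[Example 4.28]{BDW}, and for commutative monoids. For $\Sigma$-cofibrant operads a semi-model structure survives \cite{Spitzweck,Fresse,WY}. For other operads there is no comparable general result.

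A failure of transfer excludes only one choice of fibrations. Indeed, Stanley \cite{Stanley} found a model structure on commutative dg algebras whose weak equivalences are the quasi-isomorphisms and whose fibrations are not the surjections. This leaves two basic questions about the category $\Alg_P$ of dg algebras over an operad $P$. Does it carry \emph{some} model structure with the quasi-isomorphisms as weak equivalences? If not, is its homotopy theory at least presented by some model category, on a different underlying category? In this paper we answer both questions for every colored operad $P$ of modules over a commutative ring $k$.

The answer to the second question is a dichotomy (Theorem \ref{thm:A}). Regard a free $P$-algebra as an algebra over a $\Sigma$-cofibrant resolution of $P$, and take its Quillen homology. We call $P$ \emph{Quillen additive} if the result is additive in the generators. In that case the usual cell attachments give a semi-model structure, and the localization of $\Alg_P$ at the quasi-isomorphisms is a presentable $\infty$-category. In every other case there are two finitely generated free algebras that have no coproduct in the homotopy category. No model category, semi-model category or cofibration category can then present the homotopy theory.

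The answer to the first question is a test on coproducts (Theorem \ref{thm:B}). A model structure exists if and only if $B\to B\sqcup Q$ is a quasi-isomorphism for every algebra $B$ and every cellular algebra $Q$ that is quasi-isomorphic to the initial one. When one exists, there is a canonical one, whose cofibrations are the usual ones.

Four kinds of behavior result, and all of them occur over $\mathbb F_p$. Associative algebras have the transferred model structure. Commutative algebras, alone or together with their modules, have a model structure that is not transferred. Symmetric operads, alone or together with their algebras, have a semi-model structure but no model structure. Lie, Poisson and pre-Lie algebras have a homotopy category without coproducts. Over $\ZZ$, commutative monoids also belong to the last group.

The main difficulty is that, without a model structure, there is no description of the morphisms in the homotopy category. We get around this by showing that a hypothetical coproduct of two free algebras would force two explicit strict morphisms to have the same effect on Quillen homology. A connectivity argument then produces a class that separates them. Several ingredients have antecedents. Our test on coproducts extends Hinich's criterion for transfer \cite{Hinich}, and is in the spirit of Rezk's criterion for left properness of simplicial algebras \cite{Rezk}. The properties of Quillen homology that we use are familiar from work of Harper and Hess \cite{HH}. The prototype of our obstruction class is the cycle $y^p$, for a non-closed element $y$, which Flynn-Connolly \cite{FC} uses to build secondary operations on commutative dg algebras. We treat only chain complexes as the base category, and only operads concentrated in degree zero.

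The paper is organized as follows. Section \ref{sec:prelim} collects facts on cellular algebras and Quillen homology. In Section \ref{sec:additive} we define Quillen additivity and prove that it is necessary. In Section \ref{sec:existence} we construct the (semi-)model structures and prove the two main theorems. Section \ref{sec:applications} applies them to polynomial monads, Grothendieck constructions and classical operads, and Section \ref{sec:com} treats commutative monoids and their modules.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a commutative ring, and $\Ch$ is either the category of unbounded chain complexes of $k$-modules or the category of non-negatively graded ones. We fix a symmetric operad $P$ in $k$-modules, with any set of colors. Nothing is assumed about constants, unary operations, flatness, or the actions of the symmetric groups. Colors are suppressed from the notation. Thus a complex is a family of complexes indexed by the colors, and $P(n)$ collects all operations of arity $n$.

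We write $\Alg_P$ for the category of $P$-algebras in $\Ch$, $\sqcup$ for its coproduct, and $\W$ for the class of quasi-isomorphisms. The initial algebra is $P(0)$. The $\infty$-categorical localization is $\Alg_P[\W^{-1}]$, and the ordinary localization is $\Ho(\Alg_P)$.

\subsection{Cellular algebras}

A \emph{generator} is a symbol with a color and a degree. For a set $V$ of generators, $F(V)$ is the free algebra on $V$. Its differential is zero, because $P$ is concentrated in degree zero. A \emph{disk} $D$ is the complex spanned by two generators $x,y$ of the same color with $dy=x$, and $F(D)$ is the free algebra on $D$.

Let $I$ be the set of inclusions $F(x)\to F(D)$. In the non-negatively graded case we add the morphisms $P(0)\to F(x)$ with $|x|=0$. The morphisms with the right lifting property with respect to $I$ are the surjective quasi-isomorphisms. A \emph{cell extension} is a transfinite composite of pushouts of morphisms in $I$, and a \emph{standard cofibration} is a retract of a cell extension. An algebra $A$ is \emph{cellular} (resp.\ \emph{cofibrant}) if $P(0)\to A$ is a cell extension (resp.\ a standard cofibration). A cellular algebra $Q$ is \emph{null} if $P(0)\to Q$ is a quasi-isomorphism.

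If $A\to A'$ is a cell extension, then $A'=A\sqcup F(V)$ as a graded algebra. Here $V$ is well ordered and each $dv$ involves only $A$ and earlier generators. For any algebra $B$, the algebra $B\sqcup F(V)$ is a direct sum indexed by the commutative monomials in $V$.

Unless stated otherwise, filtrations are increasing, exhaustive and indexed by $\NN$. A filtered morphism is then a quasi-isomorphism as soon as its associated graded morphism is one. The following lemma plays the role of the filtration of free algebra extensions in \cite{BB,BDW}.

\begin{lemma}\label{lem:height}
Let $A\to A'$ be a cell extension with generators $V$. For each morphism $A\to B$, the algebra $B\sqcup_AA'$ has a filtration, natural in $B$, with associated graded algebra $B\sqcup F(V)$.
\end{lemma}

\begin{proof}
Recursively give each $v\in V$ a positive integer \emph{height} greater than the heights of the finitely many monomials occurring in $dv$. The height of a monomial is the sum of the heights of its factors. Filter by height. Replacing $v$ by $dv$ lowers the filtration, so only the differential of $B$ remains in the associated graded algebra.
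\end{proof}

\subsection{Weights}

Let $\Lambda$ be a free commutative monoid, by default $\NN$. A \emph{weighted} algebra is a cellular algebra $A$ whose generators have nonzero weights in $\Lambda$, such that the differential preserves weight. Its part of weight zero is $P(0)$, so there is an augmentation $A\to P(0)$. The kernel $\overline A$ is an algebra over the operad $\overline P$ obtained from $P$ by discarding the constants.

\begin{lemma}\label{lem:null}
Let $D$ be a disk, placed in weight $1$. There is a weighted cell extension $F(D)\to Q$ with $Q$ null. If $F(D)$ is acyclic in weights $1,\dots,n-1$, the new generators have weight at least $n$. In particular they have weight at least $2$. If $D$ lies in positive degrees, so do all the generators.
\end{lemma}

\begin{proof}
For $w=1,2,\dots$ in turn, attach a cell of weight $w$ along every homogeneous cycle of weight $w$ that is not a boundary, and repeat this countably many times. This makes weight $w$ acyclic and does not change the lower weights. The part of $F(D)$ of weight $1$ is $P(1)\otimes D$, which is contractible.
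\end{proof}

\subsection{Semi-model structures}

We use semi-model categories in the sense of \cite{BW,BDW2}. The factorization and lifting axioms for trivial cofibrations are required only for morphisms with cofibrant domain.

\begin{proposition}\label{prop:smith}
Consider the following condition on an algebra $B$.
\begin{itemize}
\item[$(*)$] If $A$ is cofibrant and $A\to A'$ is a standard cofibration in $\W$, then $B\to B\sqcup_AA'$ is in $\W$ for every morphism $A\to B$.
\end{itemize}
If $(*)$ holds for all cofibrant $B$, then $\W$ and the standard cofibrations belong to a combinatorial semi-model structure on $\Alg_P$. If $(*)$ holds for all $B$, this is a model structure.
\end{proposition}

\begin{proof}
We apply \cite[Theorem B]{BW}. It concerns a locally presentable category, an accessible class $\W$ closed under retracts and two out of three, and a set $I$ of morphisms with cofibrant domains whose injectives lie in $\W$. It assumes that the trivial cofibrations with cofibrant domain are closed under transfinite composition and under pushouts to cofibrant objects. It yields a cofibrantly generated semi-model structure,  in which $I$ generates the cofibrations and the generating trivial cofibrations $J$ have cofibrant domains. In our case $\W$ is accessible and closed under transfinite composition, because homology preserves filtered colimits. The condition on pushouts is $(*)$.

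If $(*)$ holds for all $B$, then every relative $J$-cell complex is in $\W$. The recognition theorem \cite[Theorem 2.1.19]{Hovey} then gives a model structure.
\end{proof}

\subsection{Quillen homology}

Fix a quasi-isomorphism $\tP\to\overline P$ of non-negatively graded dg operads, such that $\tP(0)=0$ and each $\tP(n)$ is a complex of free $k[\Sigma_n]$-modules. One obtains it by attaching free cells of positive arity to the initial operad. The algebras over $\tP$ in unbounded complexes have a transferred semi-model structure \cite[Theorem 6.3.1]{WY}. Put $\tR=\tP(1)$. This is a right $\tP$-module, on which the operations of arity at least $2$ act by zero.

For a $\tP$-algebra $A$, choose a cellular replacement $A^c\to A$. The \emph{Quillen homology} $\Theta(A)$ is the direct sum totalization of the bar construction
\[
[s]\longmapsto \tR\circ\tP^{\circ s}\circ A^c .
\]
The complex underlying $A^c$ is cofibrant. The $s$-th term is a sum over $m\geq1$ of complexes $N_m\otimes_{\Sigma_m}(A^c)^{\otimes m}$, where $N_m$ is a non-negatively graded complex of free $k[\Sigma_m]$-modules. Hence $\Theta$ is independent of the replacement up to quasi-isomorphism, and it preserves quasi-isomorphisms.

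\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item $H_*\Theta$ is a functor on $\Ho(\Alg_{\tP})$. A morphism of this category that induces an isomorphism on homology is invertible.
\item Let $A$ be graded by $\Lambda$ and zero in weight zero. Then so is $\Theta(A)$. A graded morphism that is a quasi-isomorphism in every weight that is a summand of $\alpha$ induces a quasi-isomorphism on $\Theta$ in weight $\alpha$. If $\varphi:\Lambda\to\ZZ$ is additive and each $A_\alpha$ has no homology below degree $\varphi(\alpha)$, then the same is true of each $\Theta(A)_\alpha$.
\item Let $f$ be a morphism of $\NN$-graded algebras that are zero in weight zero. If $\Theta(f)$ is a quasi-isomorphism, so is $f$.
\item If $A$ is filtered, then $\Theta(A)$ can be filtered so that $\gr\,\Theta(A)\simeq\Theta(\gr\,A)$. This is compatible with gradings and with a given filtered morphism.
\end{enumerate}
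\end{lemma}

\begin{proof}
(1) Every $\tP$-algebra is fibrant, so a morphism $A\to A'$ in the homotopy category is represented by an actual morphism $A^c\to A'$.

(2) Choose $A^c$ with homogeneous generators of nonzero weight. The claims follow from the description of the terms of the bar construction.

(3) In weight $w$, the terms with $m=1$ form a subcomplex. It is the bar construction $B(\tR,\tR,A^c_w)\simeq A_w$. The quotient is built from tensor products of the $A^c_{w'}$ with $w'<w$. Now use induction on $w$ and the five lemma.

(4) Attach cells with prescribed filtration levels until $\Fil_wA^c\to\Fil_wA$ is a surjective quasi-isomorphism for every $w$. Then $A^c$ is a cellular replacement of $A$, and $\gr\,A^c$ is one of $\gr\,A$. The filtration of $A^c$ splits as a filtration of graded modules, so $\gr$ commutes with the bar construction. For a morphism $A\to A'$, obtain $A'^c$ by attaching further cells to $A^c$.
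\end{proof}

For a weighted $P$-algebra $X$ we write $\Theta(X)$ for $\Theta(\overline X)$.

\section{Quillen additive operads}\label{sec:additive}

In this section we define the invariant that decides whether $\Alg_P$ has a good homotopy theory, and we show that it obstructs the existence of coproducts.

\subsection{The definition}

The algebra $F(V)$ is weighted by the monoid of monomials in $V$. Therefore
\[
\Theta(F(V))=\bigoplus_{\beta}\Theta_\beta ,
\]
where $\beta=v_1^{r_1}\cdots v_l^{r_l}$ runs over the nonconstant monomials, written with distinct $v_i$ and with all $r_i\geq1$. By Lemma \ref{lem:theta}(2), up to quasi-isomorphism $\Theta_\beta$ depends only on $\beta$ and not on $V$. The \emph{length} of $\beta$ is $\sum r_i$, and its \emph{degree} is $|\beta|=\sum r_i|v_i|$. We call $\beta$ \emph{mixed} if $l\geq2$.

\begin{definition}
The operad $P$ is \emph{Quillen additive} if $\Theta_\beta$ is acyclic for every mixed monomial $\beta$. Equivalently,
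\[
\Theta(F(U))\oplus\Theta(F(V))\longrightarrow\Theta(F(U)\sqcup F(V))
\]
is a quasi-isomorphism for all sets of generators $U$ and $V$.
\end{definition}

It will follow from Theorem \ref{thm:A} that this does not depend on $\tP$. Define the \emph{excess} of a monomial by
\[
e(\beta)=\inf\{\,i-|\beta| \;:\; H_i(\Theta_\beta)\neq0\,\},
\]
so that $e(\beta)=\infty$ exactly when $\Theta_\beta$ is acyclic.

\begin{lemma}\label{lem:excess}
The excess is non-negative. It does not change when the degree of a variable is changed by an even number. If $\beta$ is mixed and all its exponents are $1$, then $e(\beta)=\infty$.
\end{lemma}

\begin{proof}
The part of $F(V)$ of weight $\beta$ is concentrated in degree $|\beta|$, so the first claim follows from Lemma \ref{lem:theta}(2). An even change of degrees introduces no signs, and it shifts $\Theta_\beta$ and $|\beta|$ by the same amount.

For the last claim, consider the morphism $\tP(V)\to\overline{F(V)}$ from the free $\tP$-algebra. In a square-free weight of length $n$ it is a shift of a component of $\tP(n)\to P(n)$, hence a quasi-isomorphism. By Lemma \ref{lem:theta}(2) we have $\Theta_\beta\simeq\Theta(\tP(V))_\beta$. The bar construction of a free algebra has an extra degeneracy, so $\Theta(\tP(V))\simeq\tR\otimes V$. This is concentrated in length $1$.
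\end{proof}

\begin{lemma}\label{lem:cone}
Let $X$ be a weighted algebra with generators $V$, and let $X'\subset X$ be a cellular subalgebra generated by $V'\subset V$. In each weight $\alpha$, the cone of $\Theta(X')\to\Theta(X)$ is quasi-isomorphic to a filtered complex whose associated graded complex is quasi-isomorphic to $\bigoplus_\beta\Theta_\beta$. The sum is over the monomials in $V$ of weight $\alpha$ that are not monomials in $V'$.
\end{lemma}

\begin{proof}
Filter $X$ and $X'$ by height, as in Lemma \ref{lem:height}. The associated graded morphism is $F(V')\to F(V)$. Now apply Lemma \ref{lem:theta}(4).
\end{proof}

\subsection{The obstruction class}

The next proposition is the heart of the paper. It finds a mixed class in Quillen homology that survives when one of its variables is made to factor through a null algebra.

\begin{proposition}\label{prop:obstruction}
Suppose that $P$ is not Quillen additive. Then there are a finite set of generators $U$, a disk $D$ with generators $x$ and $y$, a null weighted algebra $Q\supset F(D)$, and a monomial $\beta$ in $U\cup\{x\}$ divisible by $x$, such that:
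\begin{enumerate}
\item all generators of $F(U)$ and of $Q$ have positive degree;
\item the inclusion $f:F(U)\sqcup F(x)\to F(U)\sqcup Q$ induces a nonzero map
\[
H_*(\Theta_\beta)\longrightarrow H_*\Theta(F(U)\sqcup Q).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Among the mixed monomials of finite excess, consider those of minimal length $n$. Among these, consider those of minimal excess $e$. Among these, choose $\beta$ with the largest number of distinct variables. By Lemma \ref{lem:excess} we may assume that all its variables have positive degree, and one of them, say $x$, has exponent $r\geq2$. Write $\beta=x^r\gamma$, where $x$ does not divide $\gamma$. Since $\beta$ is mixed, $\gamma\neq1$. Let $U$ be the set of variables of $\gamma$. Let $D$ be a disk with $dy=x$, and take $Q$ from Lemma \ref{lem:null}.

The algebra $X=F(U)\sqcup Q$ is weighted by pairs consisting of a weight in $Q$ and a monomial in $U$. We apply Lemma \ref{lem:cone} to $X'=F(U)\sqcup F(x)$ in weight $\alpha=(r,\gamma)$. There we have $\Theta(X')_\alpha=\Theta_\beta$. The monomials contributing to the cone are of three kinds.

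First, there are the monomials that contain a generator of $Q$ of weight at least $2$. They are divisible by $\gamma$, so they are mixed, and their length is less than $n$. By the minimality of $n$ they contribute acyclic complexes.

Second, there is $\beta_1=x^{r-1}y\gamma$. It is mixed of length $n$. Since $r\geq2$, it has one more variable than $\beta$, so $e(\beta_1)\geq e+1$ by the choice of $\beta$. As $|\beta_1|=|\beta|+1$, the homology of $\Theta_{\beta_1}$ lies in degrees at least $|\beta|+e+2$.

Third, there are the monomials $\beta_j=x^{r-j}y^j\gamma$ with $2\leq j\leq r$. They are mixed of length $n$, so $e(\beta_j)\geq e$. As $|\beta_j|=|\beta|+j$, their homology also lies in degrees at least $|\beta|+e+2$.

Thus the cone has no homology in degree $|\beta|+e+1$. Hence the nonzero module $H_{|\beta|+e}(\Theta_\beta)$ injects into $H_*\Theta(X)$.
\end{proof}

\subsection{Coproducts in the homotopy category}

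\begin{theorem}\label{thm:nocoproduct}
Suppose that $P$ is not Quillen additive, and let $U$, $x$ and $Q$ be as in Proposition \ref{prop:obstruction}. Then $F(U)\to F(U)\sqcup Q$ is not a quasi-isomorphism, and the algebras $F(U)$ and $F(x)$ have no coproduct in $\Ho(\Alg_P)$.
\end{theorem}

\begin{proof}
Put $Y=F(U)\sqcup F(x)$ and $X=F(U)\sqcup Q$. The homology of $\Theta(X)$ is nonzero in weight $(r,\gamma)$, while $\Theta(F(U))$ is zero in that weight. This proves the first claim.

Let $g:Y\to X$ be the morphism that is the identity on $U$ and sends $x$ to $0$. It preserves weights and factors through $F(U)$, so it induces zero on $H_*(\Theta_\beta)$. Therefore
\begin{equation}\label{eq:differ}
H_*\Theta(f)\neq H_*\Theta(g).
\end{equation}
On the other hand, $f$ and $g$ agree on $F(U)$. Their restrictions to $F(x)$ factor through two morphisms $F(x)\to Q$, which have the same composite with the augmentation $Q\to P(0)$. The augmentation is a quasi-isomorphism, so these restrictions are equal in $\Ho(\Alg_P)$.

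Suppose that $C$ is a coproduct of $F(U)$ and $F(x)$ in $\Ho(\Alg_P)$. Let $c:C\to Y$ be the morphism of the homotopy category determined by the two inclusions. By the uniqueness part of the universal property, $fc=gc$.

Homology is a functor from $\Ho(\Alg_P)$ to graded $P$-algebras. The structure morphisms of $C$ therefore assign a homology class of $C$ to each element of $U\cup\{x\}$. Choose cycles representing these classes. They define a strict morphism $s:Y\to C$. The endomorphism $H_*(cs)$ of $H_*(Y)=Y$ fixes the generators, so it is the identity.

For a $P$-algebra $A$, let $\tau A$ be the subcomplex consisting of the cycles of degree $1$ and all elements of degree at least $2$. It is closed under the operations of positive arity, so it is a $\tP$-algebra. The functor $\tau$ preserves quasi-isomorphisms and induces a functor $\Ho(\Alg_P)\to\Ho(\Alg_{\tP})$. All generators of $X$ and $Y$ have positive degree, so $\tau X=\overline X$ and $\tau Y=\overline Y$. The morphism $\tau(cs)$ induces an isomorphism on homology, and hence it is invertible by Lemma \ref{lem:theta}(1). From $fcs=gcs$ we conclude that $\tau f=\tau g$ in $\Ho(\Alg_{\tP})$. This contradicts \eqref{eq:differ}.
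\end{proof}

\section{Existence of model structures}\label{sec:existence}

We now prove the converse statements. The plan is to reduce condition $(*)$ to a statement about coproducts with weighted algebras, where induction on weight is available.

\subsection{Reduction to weighted algebras}

Call an algebra $B$ \emph{flat} if $B\to B\sqcup -$ has the following property: for every cell extension $A\to A'$ of weighted algebras that preserves weights and lies in $\W$, the morphism $B\sqcup A\to B\sqcup A'$ lies in $\W$.

\begin{lemma}\label{lem:rees}
Let $B$ be flat. If $f:A\to A'$ is any standard cofibration in $\W$ with $A$ cofibrant, then $B\sqcup f$ is in $\W$.
\end{lemma}

\begin{proof}
We construct a cellular algebra $E$ over $A$ whose generators have \emph{levels} $w\geq1$. Let $\Fil_wE$ be the sum of the parts indexed by monomials of total level at most $w$. Start from $P(0)$. For every $w\geq1$, every cycle $z\in\Fil_wE$, and every $a\in A$ such that $da$ is the image of $z$, attach a generator $v$ of level $w$ with $dv=z$, and send it to $a$. Repeat this countably many times. In the colimit, $\Fil_0E=P(0)$, and $\Fil_wE\to A$ is a surjective quasi-isomorphism for every $w\geq1$. Hence so is $E\to A$.

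Apply the same procedure to $E\to A'$. This gives a cell extension $E\to E'$ such that $\Fil_0E'=P(0)$ and $\Fil_wE'\to A'$ is a surjective quasi-isomorphism for every $w\geq1$. Since $f$ is in $\W$, all the morphisms $\Fil_wE\to\Fil_wE'$ are quasi-isomorphisms. Thus $\gr\,E\to\gr\,E'$ is a cell extension of weighted algebras, and it lies in $\W$.

Filter $B\sqcup E\to B\sqcup E'$ by level, with $B$ in level zero. The associated graded morphism is $B\sqcup\gr\,E\to B\sqcup\gr\,E'$, which is in $\W$ because $B$ is flat. So $B\sqcup E\to B\sqcup E'$ is in $\W$.

Finally, $E\to A$ has a section because $A$ is cofibrant. It extends to a section of $E'\to A'$ because $f$ is a standard cofibration. Hence $f$ is a retract of $E\to E'$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:pushout}
Let $\mathcal K$ be either the class of cofibrant algebras or the class of all algebras. If every algebra in $\mathcal K$ is flat, then every algebra in $\mathcal K$ satisfies $(*)$.
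\end{lemma}

\begin{proof}
Let $A\to A'$ and $A\to B$ be as in $(*)$, with $B\in\mathcal K$. By the retract argument we may assume that $A\to A'$ is a cell extension, with generators $V$. Consider the two-sided bar construction
\[
Z_s(A')=B\sqcup A^{\sqcup s}\sqcup A',
\]
a simplicial algebra augmented over $B\sqcup_AA'$. Filter it by height in $V$. The associated graded object is $Z_\bullet(A\sqcup F(V))\to B\sqcup F(V)$, which has an extra degeneracy. Hence the totalization of $Z_\bullet(A')$ is quasi-isomorphic to $B\sqcup_AA'$ through the augmentation. Likewise, the totalization of $Z_\bullet(A)$ is quasi-isomorphic to $B$.

The algebra $B\sqcup A^{\sqcup s}$ belongs to $\mathcal K$, so $Z_s(A)\to Z_s(A')$ is in $\W$ by Lemma \ref{lem:rees}. Direct sum totalization preserves levelwise quasi-isomorphisms, so $B\to B\sqcup_AA'$ is in $\W$.
\end{proof}

\subsection{The homotopy theory of algebras}

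\begin{theorem}\label{thm:A}
Let $P$ be a colored operad of modules over a commutative ring. The following are equivalent.
\begin{enumerate}
\item The $\infty$-category $\Alg_P[\W^{-1}]$ is presented by a combinatorial model category.
\item The category $\Ho(\Alg_P)$ has binary coproducts.
\item The quasi-isomorphisms and the standard cofibrations belong to a combinatorial semi-model structure on $\Alg_P$.
\item $F(U)\to F(U)\sqcup Q$ is a quasi-isomorphism for every set of generators $U$ and every null algebra $Q$.
\item $P$ is Quillen additive.
\end{enumerate}
\end{theorem}

\begin{proof}
Every combinatorial semi-model category is connected to a combinatorial model category by a zigzag of Quillen equivalences \cite{BH}, so (3) implies (1). The homotopy category of a model category has coproducts, so (1) implies (2). By Theorem \ref{thm:nocoproduct}, each of (2) and (4) implies (5). It remains to show that (5) implies $(*)$ for all cofibrant $B$. This gives (3) by Proposition \ref{prop:smith}, and (4) is the case $A=P(0)$, $B=F(U)$ of $(*)$.

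Assume (5). By Lemma \ref{lem:pushout}, it is enough to show that cofibrant algebras are flat. We begin with $F(U)$, which we weight by placing $U$ in weight $1$. For a weighted algebra $A$, the algebra $F(U)\sqcup A$ is weighted by $\NN^2$. By Lemma \ref{lem:theta}(2), its Quillen homology is $\Theta(F(U))_w$ in weight $(w,0)$ and $\Theta(A)_w$ in weight $(0,w)$. In every other weight all monomials are mixed, so there it is acyclic, by (5) and Lemma \ref{lem:cone} with $X'=P(0)$. Therefore
\[
\Theta(F(U)\sqcup A)\simeq\Theta(F(U))\oplus\Theta(A),
\]
naturally in $A$. If $A\to A'$ is a weight-preserving quasi-isomorphism of weighted algebras, then $F(U)\sqcup A\to F(U)\sqcup A'$ is thus a quasi-isomorphism on $\Theta$. It lies in $\W$ by Lemma \ref{lem:theta}(3), applied to the total weight. So $F(U)$ is flat.

Now let $B$ be cellular with generators $U$. By Lemma \ref{lem:height}, the morphism $B\sqcup A\to B\sqcup A'$ has a filtration with associated graded morphism $F(U)\sqcup A\to F(U)\sqcup A'$. So $B$ is flat. Retracts of flat algebras are flat, which completes the proof.
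\end{proof}

By Lemma \ref{lem:excess}, condition (5) is the same for unbounded and for non-negatively graded complexes. Hence so are the other four conditions.

\subsection{Full model structures}

We first show that there is less freedom in the choice of a model structure than one might expect.

\begin{lemma}\label{lem:minimal}
In any model structure on $\Alg_P$ with weak equivalences $\W$, every standard cofibration is a cofibration.
\end{lemma}

\begin{proof}
It is enough to show that every trivial fibration $q:X\to Y$ is surjective. A cycle $z\in Y$ defines a morphism $F(x)\to Y$. The pullback of $q$ along it is a trivial fibration, hence a quasi-isomorphism. Since $F(x)$ has zero differential, $x$ lifts to a cycle of the pullback. Thus $z$ is the image of a cycle of $X$.

Now let $y\in Y$ be arbitrary. Write $dy=q(z')$ with $z'$ a cycle. Since $q$ is injective on homology, $z'=dy'$ for some $y'$. Then $y-q(y')$ is a cycle, so it lies in the image of $q$. Therefore $y$ does too.
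\end{proof}

\begin{theorem}\label{thm:B}
Let $P$ be a colored operad of modules over a commutative ring. The following are equivalent.
\begin{enumerate}
\item $\Alg_P$ has a model structure whose weak equivalences are the quasi-isomorphisms.
\item $\Alg_P$ has a combinatorial model structure whose weak equivalences are the quasi-isomorphisms and whose cofibrations are the standard ones.
\item $B\to B\sqcup Q$ is a quasi-isomorphism for every algebra $B$ and every null algebra $Q$.
\end{enumerate}
In this case, the identity functor is a left Quillen equivalence from the model structure in (2) to any model structure as in (1).
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (1). By Lemma \ref{lem:minimal}, $P(0)\to Q$ is a trivial cofibration for every null $Q$. Its pushouts are quasi-isomorphisms, which is (3). The last sentence of the theorem also follows from Lemma \ref{lem:minimal}.

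Assume (3). By Proposition \ref{prop:smith} and Lemma \ref{lem:pushout}, it suffices to prove that every algebra $B$ is flat. Let $A\to A'$ be a weight-preserving cell extension of weighted algebras that lies in $\W$. Put
\[
Q=P(0)\sqcup_AA',
\]
using the augmentation of $A$. Condition (4) of Theorem \ref{thm:A} holds, so $(*)$ holds for the cofibrant algebra $P(0)$, as shown in the proof of that theorem. Hence $Q$ is null.

Grade $B\sqcup A'$ by total weight, with $B$ in weight zero. Define the \emph{$A$-weight} of a monomial to be the sum of the weights of its factors that are generators of $A$. The differential never lowers the $A$-weight. Its part that preserves the $A$-weight is the differential of $B\sqcup A\sqcup Q$. So the $A$-weight defines a decreasing filtration, which is finite in each total weight. The associated graded morphism of $B\sqcup A\to B\sqcup A'$ is
\[
B\sqcup A\longrightarrow(B\sqcup A)\sqcup Q .
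\]
This is a quasi-isomorphism by (3), so $B$ is flat.
\end{proof}

\section{Applications}\label{sec:applications}

If $k$ is a $\QQ$-algebra, the transferred model structure exists for every operad \cite{Hinich}. In this section we examine the other rings. We write $\Sym$ for the free commutative monoid functor on $\Ch$. The symmetric algebra on a generator $a$ of odd degree is $k\oplus ka\oplus\bigoplus_{j\geq2}(k/2)a^j$.

\begin{lemma}\label{lem:sym}
If the prime $p$ is not invertible in $k$, there is a disk $D$ such that $\Sym^p(D)$ is not acyclic.
\end{lemma}

\begin{proof}
If $p=2$, take $y$ of odd degree. Then $y^2$ is a nonzero cycle of top degree. If $p$ is odd, take $y$ of even degree. Then $d(y^p)=p\,y^{p-1}x$, while $d(y^{p-1}x)=(p-1)y^{p-2}x^2=0$ because $p-1$ is even. So $y^{p-1}x$ spans a copy of $k/p$ in homology.
\end{proof}

\subsection{Polynomial monads and Grothendieck constructions}

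Finitary polynomial monads are the same as $\Sigma$-free colored operads in sets. Their algebras in $\Ch$ always have a transferred semi-model structure \cite{WY}, so their linearizations are Quillen additive. Theorem \ref{thm:B} shows that this semi-model structure cannot be repaired by changing the fibrations.

\begin{corollary}\label{cor:poly}
Let $T$ be a polynomial monad and $k$ a commutative ring. The category of $T$-algebras in $\Ch$ has a model structure whose weak equivalences are the quasi-isomorphisms if and only if it has the transferred model structure.
\end{corollary}

\begin{proof}
Let $P$ be the linearization of the operad of $T$. For each disk $D$, the algebra $F(D)$ is the sum of $P(0)$ and copies of positive tensor powers of $D$, so it is null. If a model structure exists, then $B\to B\sqcup F(D)$ is a quasi-isomorphism for every $B$, by Theorem \ref{thm:B}. These morphisms are the pushouts of the generating trivial cofibrations of the transferred structure, which therefore exists. The converse is clear.
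\end{proof}

Thus every obstruction to transfer in chain complexes, such as those found in \cite{BB,BWEM} and those predicted in \cite[Remark 4.19]{BDW}, is an obstruction to all model structures. We spell out the two basic cases.

\begin{corollary}
Suppose that $k$ is not a $\QQ$-algebra. Neither of the following categories has a model structure whose weak equivalences are the quasi-isomorphisms:
\begin{enumerate}
\item the category of symmetric operads in $\Ch$, with constants allowed;
\item the Grothendieck construction whose objects are pairs $(O,A)$, with $O$ a symmetric operad in $\Ch$ and $A$ an $O$-algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
Both are categories of algebras over polynomial monads, by \cite[Section 9.4]{BB} and \cite[Proposition 3.2]{BDW}. Take $D$ from Lemma \ref{lem:sym}. In (1), place $D$ in arity zero, as in \cite{BWEM}. The arity zero part of $\Com\to\Com\sqcup F(D)$ is $k\to\Sym(D)$. In (2), place $D$ in the color of the algebra. Then $(\Com,k)\sqcup F(D)=(\Com,\Sym(D))$. In both cases condition (3) of Theorem \ref{thm:B} fails.
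\end{proof}

\subsection{Lie algebras and their relatives}

The fibers of the Grothendieck construction can behave much worse than the total category. Below, a Lie algebra means an algebra over the operad $\Lie$. This is the usual notion when $6$ is invertible. Poisson algebras are non-unital. See \cite{LV} for the descriptions of the four operads that we use, all of which are valid over $\ZZ$.

\begin{theorem}\label{thm:lie}
Suppose that $k$ is not a $\QQ$-algebra. Then the homotopy categories of dg Lie algebras, dg Poisson algebras, dg pre-Lie algebras and dg permutative algebras over $k$ do not have binary coproducts. In particular, none of them is the homotopy category of a model category.
\end{theorem}

\begin{proof}
Let $p$ be the least prime that is not invertible in $k$, and let $a$ be a generator of even degree. We show that condition (4) of Theorem \ref{thm:A} fails for $U=\{a\}$.

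\emph{Pre-Lie and permutative algebras.} The free pre-Lie algebra on a complex $V$ is spanned by rooted trees with vertices labelled by $V$. The free permutative algebra is $V\otimes\Sym(V)$. In both cases the free algebra is a complex of the form $V\otimes N$, so $F(D)$ is null. In both cases $F(a)\sqcup F(D)$ contains $a\otimes\Sym^p(D)$ as a direct summand of the complement of $F(a)$. Lemma \ref{lem:sym} finishes the proof.

\emph{Lie and Poisson algebras: the free algebra on a disk.} We claim that $F(D)$ is not acyclic for a suitable disk $D$. The free Poisson algebra is $\bigoplus_{j\geq1}\Sym^j(\Lie(D))$, which contains $\Sym^p(D)$ as a summand, so Lemma \ref{lem:sym} applies.

Consider the part of $\Lie(D)$ of weight $p$. If $p=2$, take $y$ of even degree. Then $[y,y]$ is a cycle of top degree spanning a copy of $k/2$. If $p=3$, take $y$ of odd degree. Then $[[y,y],y]$ spans a copy of $k/3$ in top degree, and it is a cycle by the Jacobi identity.

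If $p\geq5$, take $y$ of even degree. The components indexed by $y^p$ and $x^p$ vanish, since $6$ is invertible. The other components are the coinvariants of $\Lie(p)$, twisted by a sign, under subgroups $\Sigma_i\times\Sigma_{p-i}$ whose order is invertible in $k$. So we have a bounded complex of projective $k$-modules, and it suffices to show that it is not acyclic after base change to a residue field of characteristic $p$. Over such a field these components embed in the tensor algebra on $D$, where
\[
\mathrm{ad}_y^{\,p-1}(x)=\sum_{i=0}^{p-1}y^{i}\,x\,y^{p-1-i}=d(y^p).
\]
Hence $\mathrm{ad}_y^{\,p-1}(x)$ is a nonzero cycle. It is not a boundary in $\Lie(D)$, because the component indexed by $y^p$ vanishes. This proves the claim.

\emph{Lie and Poisson algebras: the coproduct.} Let $n$ be the least weight in which $F(D)$ is not acyclic, and take $Q$ from Lemma \ref{lem:null}. Its new generators have weight at least $n$. Those of weight $n$ span the suspension of a complex $N$ of free $k$-modules. Since $Q_n$ is acyclic, the differential gives a quasi-isomorphism $N\to F(D)_n$. In particular $N$ is not acyclic.

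The part of $F(a)\sqcup Q$ that is linear in $a$ and has weight $n$ in $Q$ is the cone of the morphism
\[
\psi:P(2)\otimes N\longrightarrow\bigl(F(a)\sqcup F(D)\bigr)_{(1,n)}
\]
that applies a binary operation to $a$ and an element of $F(D)_n$. We must show that $\psi$ is not a quasi-isomorphism.

For Lie algebras, $P(2)=k$. The restriction of $\Lie(n+1)$ to $\Sigma_n$ is the regular representation, so the target of $\psi$ is a shift of $D^{\otimes n}$. It is contractible, while the source is not acyclic.

For Poisson algebras, $P(2)$ is free on the product and the bracket. The target of $\psi$ is the sum of $a\cdot F(D)_n$ and of complexes having a tensor factor $D^{\otimes j}$ with $j\geq1$, which are contractible. So $\psi$ is already a quasi-isomorphism on the copy of $N$ belonging to the product. Since the other copy of $N$ is not acyclic, $\psi$ is not a quasi-isomorphism.
\end{proof}

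\section{Commutative monoids and their modules}\label{sec:com}

In \cite[Theorem 6.1]{BDW}, a model structure on pairs $(R,M)$, with $R$ a commutative monoid and $M$ an $R$-module, is obtained from the commutative monoid axiom of \cite{White}. By Lemma \ref{lem:sym}, this axiom fails in $\Ch$ unless $k$ is a $\QQ$-algebra. Our theorems settle the question for all rings.

\begin{theorem}\label{thm:com}
Let $\mathcal C$ be either the category of commutative monoids in $\Ch$, or the Grothendieck construction of commutative monoids and their modules.
\begin{enumerate}
\item If $2k=4k$, for instance if $k$ contains a field or $2$ is invertible, then $\mathcal C$ has a combinatorial model structure whose weak equivalences are the quasi-isomorphisms.
\item If $2k\neq4k$, for instance if $k=\ZZ$, then $\Ho(\mathcal C)$ does not have binary coproducts.
\end{enumerate}
\end{theorem}

\begin{proof}
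The Grothendieck construction is the category of algebras over an operad with two colors. Its initial object is $(k,0)$, and its coproducts are given by
\[
(R,M)\sqcup(R',M')=\bigl(R\otimes R',\ (M\otimes R')\oplus(R\otimes M')\bigr).
\]
We treat this case. For commutative monoids, ignore the second component.

(1) Write $2=4t$. Then $2t$ is an idempotent generating the ideal $2k$, so $k/2$ is a projective $k$-module. Both components of a free algebra on a set of generators are sums of copies of $k$ and $k/2$. By Lemma \ref{lem:height}, both components of a cellular algebra are therefore cofibrant complexes. If $(R',M')$ is null, it follows that $k\to R'$ is a chain homotopy equivalence and that $M'$ is contractible. By the formula above, condition (3) of Theorem \ref{thm:B} holds.

(2) Let $D$ be a disk in the color of the monoid, with $y$ of even degree. The part of $\Sym(D)$ of weight $2$ is
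\[
k\,y^2\xrightarrow{\ 2\ }k\,xy\longrightarrow(k/2)\,x^2,
\]
where the second map is onto with kernel $2k\,xy$. Its only homology is $\Ann(2)\,y^2$. Let $Q$ be the null algebra constructed in Lemma \ref{lem:null}. Its module component is zero. Its new generators of weight $2$ have degree greater than $|y^2|$, and the boundaries of weight $2$ in degree $|y^2|$ form the module $\Ann(2)\,y^2$.

Let $a$ be a generator of odd degree in the color of the monoid. Then $F(a)\sqcup Q=\Sym(a)\otimes Q$ has the direct summand $a^2\otimes Q_2\cong Q_2/2Q_2$, which lies in the complement of $F(a)$. In this summand $y^2$ is a cycle, and it spans a copy of $k/(2k+\Ann(2))$ in homology. This module vanishes only if $1\in2k+\Ann(2)$, which forces $2\in4k$. So condition (4) of Theorem \ref{thm:A} fails.
\end{proof}

\begin{remark}
For commutative monoids, part (1) recovers a model structure of the kind found by Stanley \cite{Stanley}. His result is often quoted for an arbitrary ground ring. Part (2) shows that over $\ZZ$ the convention on odd squares is essential. The obstruction comes from the $2$-torsion element $a^2$. It is absent if odd squares are required to vanish, since free algebras are then free as modules, but that requirement is not encoded by an operad.
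\end{remark}

\end{document}
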